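\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\E}{\mathscr{E}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\Un}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\hG}{\widehat{\Gamma}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

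\title{Elementary $\infty$-Toposes and Effectivity of Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use level-wise representability of Segal objects to decide whether elementary $\infty$-toposes satisfy Giraud's axiom that groupoid objects are effective. In general they do not. If every groupoid object is the \v{C}ech nerve of some morphism, then the natural number object is a countable coproduct of points in the underlying $1$-topos. The same conclusion follows if Segal objects have Rezk completions, or if complete Segal objects form a Cartesian closed $\infty$-category. When the $\infty$-topos has enough $0$-truncated objects, all these conditions are equivalent.

We then give two applications. First, all of these properties fail in every non-trivial countable elementary $\infty$-topos, and they hold in a filter quotient exactly when the filter is countably complete. Second, we show by examples that the equivalence needs the hypothesis on $0$-truncated objects.
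\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Equivalence Relations to Groupoid Objects}
One of Giraud's axioms for a Grothendieck topos says that every equivalence relation is the kernel pair of its quotient. The definition of an {\it elementary topos} does not mention quotients, and yet this axiom is one of its consequences \cite{MM}. This is a main reason why elementary toposes can be treated like categories of sheaves.

In higher topos theory equivalence relations are replaced by {\it groupoid objects}. Giraud's axiom now says that every groupoid object is {\it effective}: it has a colimit, and it is the \v{C}ech nerve of the map to that colimit \cite[Theorem 6.1.0.6]{HTT}. The axiom gives us classifying objects of groups, quotients of group actions and completions of Segal objects.

Shulman \cite{Shu} and Rasekh \cite{RasEHT} have introduced {\it elementary $\infty$-toposes}, which are the intended semantics of homotopy type theory \cite{HoTT}. They are known to have universal colimits, disjoint finite coproducts, descent for finite colimits, truncations and a natural number object $\N$ \cite{RasEHT,RasTrunc,RasNNO}. Effectivity is the exactness axiom missing from this list. So we ask: {\it is every groupoid object in an elementary $\infty$-topos effective?}

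The lack of infinite colimits does not answer this question. We can form sequential colimits indexed by $\N$, and these suffice to construct images, which are classically obtained as colimits of \v{C}ech nerves \cite{Rij}. Moreover, all levels of a groupoid object are finite limits of the first two. One could therefore hope that every groupoid object is at least the \v{C}ech nerve of some morphism.

\subsection{From Groupoid Objects to Natural Numbers}\label{subsec:conditions}
We answer the question negatively, also in this weak form, and identify the obstruction. Consider the following conditions on an elementary $\infty$-topos $\E$.
\begin{enumerate}
\item[(G1)] Every groupoid object is effective.
\item[(G2)] The inclusion of complete Segal objects into Segal objects has a left adjoint.
\item[(G3)] Every Segal object has a fully faithful functor to a complete Segal object.
\item[(G4)] Every groupoid object is the \v{C}ech nerve of some morphism.
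\item[(G5)] The bar construction of the circle, meaning the \v{C}ech nerve of $1\to K(\Z,2)$, has a colimit.
\item[(G6)] The $\infty$-category of complete Segal objects in $\E$ is Cartesian closed.
\end{enumerate}
We call $\N$ {\it standard} if the numerals $0,1,2,\ldots\colon 1\to\N$ exhibit it as a coproduct in $\E$. We call it {\it standard on sets} if they exhibit it as a coproduct in the elementary topos of $0$-truncated objects. Our main result (Theorem \ref{the:main}) says that for each $i=1,\dots,6$
$$\N \text{ is standard}\quad\Longrightarrow\quad (\mathrm{G}i)\quad\Longrightarrow\quad \N\text{ is standard on sets},$$
and that all eight conditions are equivalent if $\E$ has {\it enough sets} (Definition \ref{def:enough}). The second implication is the substantial one. Without enough sets we do not obtain a characterization of (G1) in terms of $\N$, and in fact both implications are then strict (Proposition \ref{prop:sharp}).

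\subsection{Sieves and Level-wise Representability}
Our starting point is an idea from \cite{Ras}: to construct a Segal object, first construct it among right fibrations, and then check that its levels are representable. We use this in two directions.

To obtain counterexamples, we take the sieve generated by a circle bundle $U\to B$. A family of objects over this sieve is a right fibration that need not be representable, but it is covered by a representable one with level-wise representable \v{C}ech nerve. Hence it gives us a groupoid object. If this groupoid is a \v{C}ech nerve in $\E$ and $B$ is truncated, then the family extends to $B$ (Proposition \ref{prop:extend}). Families over the sieve can be built in countably many steps, one for each finite join power of $U$, and the $(n+1)$-st power of the Euler class is invisible up to step $n$. This lets us store an external sequence in the coherence data of a groupoid (Proposition \ref{prop:sequence}). It also lets us detect natural numbers that exceed every numeral (Proposition \ref{prop:omega}).

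For the positive results, we complete a Segal object among sheaves on $\E$ and prove that levels $0$ and $1$ of the completion are representable (Proposition \ref{prop:completion}).

\subsection{Why Effectivity?}
The theorem has the following consequences.
\begin{enumerate}
\item {\bf Axioms for Higher Toposes:} No non-trivial countable elementary $\infty$-topos satisfies Giraud's axiom (Corollary \ref{cor:countable}). So no strengthening of the definition that still has a non-trivial countable model can imply it.
\item {\bf Internal Higher Categories:} Complete Segal objects make sense in every elementary $\infty$-topos, but neither Rezk completions nor functor categories exist in general.
\item {\bf Exact Completions:} In general the missing quotients cannot be adjoined. There is an elementary $\infty$-topos with no functor preserving finite limits and colimits to any non-trivial elementary $\infty$-topos that satisfies Giraud's axiom (Corollary \ref{cor:norepair}).
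\end{enumerate}

\subsection{Relation to Other Work}
The closest earlier result is due to Rasekh, who constructed filter quotients and showed that they can have non-standard natural numbers and lack countable coproducts \cite{RasFilter}. Anel showed that $\pi$-finite spaces have effective groupoids but lack pushouts \cite{Anel}; we establish the opposite separation. Maruyama adjoins effective quotients of Segal groupoids in a bounded setting \cite{MarReal}. We know of no earlier counterexample to (G4) in an elementary $\infty$-topos, and of no earlier result deriving standardness from any of (G1)--(G6).

The positive half of our theorem adapts known arguments. For Grothendieck $\infty$-toposes, effectivity and completions are due to Lurie \cite{HTT,LurGood}, following Rezk \cite{Rezk}. Stenzel obtains functor categories of internal $\infty$-categories under completeness assumptions on the base \cite{Ste}. The negative half uses several classical ideas: Milnor's join filtration \cite{Mil}, in the form given by Rijke \cite{Rij}; Schwarz's observation that cup powers vanish on fiberwise joins \cite{Sch}; and Brunerie's fiberwise proof of the Thom isomorphism \cite{Bru}. Structures that are coherent to a high finite order but no further go back to Stasheff \cite{Sta}.

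\section{Elementary \texorpdfstring{$\infty$}{oo}-Toposes}\label{sec:background}
In this section we fix our foundations and list the known results that we use. Throughout, $\E$ is an {\it elementary $\infty$-topos} in the sense of \cite{Shu}, meaning:
\begin{enumerate}
\item[(I)] $\E$ has finite limits and finite colimits and is locally Cartesian closed.
\item[(II)] $\E$ has a subobject classifier $\Omega$.
\item[(III)] Every morphism is a pullback of a {\it universe}. This is a map $\Un_*\to\Un$ such that pulling back gives a monomorphism of spaces $\map(X,\Un)\to(\E_{/X})^\simeq$ for every $X$, and whose pullbacks, the {\it $\Un$-small} maps, are closed under composition, dependent products, and finite limits and colimits in each slice.
\end{enumerate}

\subsection{Natural Numbers, Covers and the Internal Language}\label{subsec:basic}
\begin{enumerate}
\item By (I), every colimit that exists in $\E$ is stable under pullback.
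\item\label{item:nno} $\E$ has a natural number object $\N$. It is characterized by the conditions that $(0,s)\colon 1\amalg\N\to\N$ is an equivalence and that the coequalizer of $s$ and the identity is terminal \cite{RasNNO}. We write $\omega$ for the ordinary set of natural numbers. Each $k\in\omega$ gives a {\it numeral} $k\colon 1\to\N$, and $\N$ is the coproduct of the numerals $0,\dots,k-1$ and the subobject $\{n\mid n\geq k\}$.
\item $\E$ has the factorization systems of $k$-connected and $k$-truncated maps \cite{Rij,RasTrunc}, which we index as in \cite{HoTT}. {\it Truncated} means $k$-truncated for some $k\in\omega$. A {\it cover} is a $(-1)$-connected map. Pullback along a cover reflects equivalences. The fiberwise join of a $k$-connected and an $l$-connected map is $(k+l+2)$-connected.
\item\label{item:local} A map that becomes $\Un$-small after pullback along a cover is $\Un$-small. Indeed, choose a universe $\Un'$ that classifies both this map and $\Un_*\to\Un$. Then $\Un\to\Un'$ is a monomorphism, and covers are left orthogonal to monomorphisms.
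\item\label{item:free} We call $0$-truncated objects {\it sets}. They form an elementary topos $\E_0$ with natural number object $\N$. Every set $X$ embeds in the free abelian group $\Z[X]$: internally, $X\to\Z[X]$ is a filtered colimit of the corresponding injections for finite cardinals.
\item We describe constructions in $\E$ in the language of homotopy type theory \cite{HoTT}; see \cite{Che,MarLang} for its interpretation. We only need dependent sums and products, identity types, finite colimits, $\N$ and univalent universes, which are all given by universal properties in $\E$. No choice principle is used internally. When we assert an internal equation, we construct an identification as a function of all parameters, and so we obtain a homotopy in $\E$.
\end{enumerate}

\subsection{Segal Objects and Representability}\label{subsec:segal}
We identify right fibrations over $\E$ with presheaves of (large) spaces, and write $\y X$ for the one represented by $X$.
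\begin{enumerate}
\item We use {\it Segal objects} and {\it complete Segal objects} as in \cite[Section 4]{Ras}. A map $V\to W$ of Segal objects is {\it fully faithful} if $V_1\simeq (V_0\times V_0)\times_{W_0\times W_0}W_1$. A {\it groupoid object} is a Segal object all of whose morphisms are equivalences.
\item\label{item:core} The equivalences of a Segal object $W$ form a subobject of $W_1$ defined by finite limits \cite[Proposition 4.7]{Ras}. They span a groupoid object $W^\simeq\subseteq W$, through which every map from a groupoid object factors. If $W$ is complete, then $W^\simeq$ is the constant simplicial object $W_0$.
\item\label{item:rep} Maps of simplicial objects in $\E$ are the same as maps of the simplicial right fibrations they represent \cite[Theorem 3.7]{Ras}. A (complete) Segal object in right fibrations whose levels $0$ and $1$ are representable is represented by a (complete) Segal object in $\E$ \cite[Subsection 5.1]{Ras}.
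\item\label{item:lurie} In a Grothendieck $\infty$-topos, complete Segal objects are reflective in Segal objects. The unit $W\to\widehat W$ is fully faithful and identifies $\widehat W_0$ with the colimit of $W^\simeq$ \cite[Theorem 1.2.13]{LurGood}.
\end{enumerate}

\subsection{Eilenberg--MacLane Objects}\label{subsec:em}
The following are theorems of homotopy type theory, in which the abelian group $A$ and the number $m:\N$ are variables \cite{LF,BDR,Bru,LM}. We write $\to_*$ for pointed maps, $\Sph^1$ and $\Sph^2$ for the spheres, and $\PP=K(\Z,2)$. Thus $\Omega\PP\simeq\Sph^1$, and we have a generator $\iota\colon\Sph^2\to_*\PP$.
\begin{enumerate}
\item\label{item:emset} $K(A,m)$ is $(m-1)$-connected and $m$-truncated, with base point $0$, and $\Omega K(A,m+1)\simeq K(A,m)$. It has an addition satisfying the laws of an abelian group. Pointed maps between $(m-1)$-connected $m$-truncated types form a set.
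\item\label{item:bipointed} The cup product is a map $\PP\to_*(K(A,m)\to_*K(A,m+2))$, which we write as $(a,x)\mapsto ax$. So we have identifications $0x=0$ and $a0=0$, and they agree when $a$ and $x$ are both $0$. For $u:a=0$ we write
$$\lambda(u,x):ax=0$$
for the identification obtained from $u$ and $0x=0$.
\item\label{item:susp} The map $K(A,m)\to(\Sph^2\to_*K(A,m+2))$ that sends $x$ to $s\mapsto\iota(s)x$ is a pointed equivalence. This is the suspension isomorphism.
\item\label{item:laws} We have $(a+b)x=ax+bx$, $a(x+y)=ax+ay$ and $a(bx)=(a\smile b)\smile x=b(ax)$, where $a\smile b:K(\Z,4)$. We need no coherence between these identifications.
\end{enumerate}

\subsection{Examples}\label{subsec:examples}
For the examples only, we assume that there are arbitrarily large inaccessible cardinals.
\begin{enumerate}
\item Every Grothendieck $\infty$-topos, such as the $\infty$-category $\Sp$ of spaces, is then an elementary $\infty$-topos, and its natural number object is standard.
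\item\label{item:colim} Pullback functors between slices preserve all the structure in (I)--(III). In a filtered colimit of $\infty$-categories, mapping spaces and cores of slices are computed as filtered colimits. Hence a filtered colimit of slices of $\E$ along pullback functors is an elementary $\infty$-topos.
\item In particular, for a filter $\Phi$ of subterminal objects we have the {\it filter quotient} $\E_\Phi=\colim_{U\in\Phi}\E_{/U}$ of \cite{RasFilter}. Its mapping spaces are $\colim_{U\in\Phi}\map(U\times X,Y)$.
\end{enumerate}

\section{Formal Sections and Groupoid Objects}\label{sec:formal}
In this section we construct groupoid objects out of sieves. We then turn (G4) and (G5) into an extension property for cohomology classes.

Let $p\colon U\to B$ be a cover with \v{C}ech nerve $U_\bullet$, and let $\R_p\subseteq\y B$ be the sieve generated by $p$. For an object $Z\to B$ we write $\Gamma(Z)$ for its space of sections.

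\begin{definition}
A {\it formal section} of $Z$ along $p$ is a map $\R_p\to\y Z$ over $\y B$. We denote the space of formal sections by $\hG_p(Z)$. A formal section {\it converges} if it is homotopic to the restriction of a section.
\end{definition}

Define objects over $B$ by $J_0(p)=U$ and $J_{k+1}(p)=U*_BJ_k(p)$, the fiberwise join. They come with inclusions $J_k(p)\to J_{k+1}(p)$.

\begin{lemma}\label{lemma:joins}
There are equivalences, natural in $Z$ and compatible with the maps from $\Gamma(Z)$,
$$\lim_{[l]\in\Delta}\map_{/B}(U_l,Z)\ \simeq\ \hG_p(Z)\ \simeq\ \lim_{k\in\omega}\map_{/B}(J_k(p),Z).$$
\end{lemma}

\begin{proof}
For a non-empty finite $I\subseteq\omega$ let $U^I$ be the $I$-fold fiber power of $U$ over $B$. We claim that $\R_p$ is the colimit of $\y U_\bullet$ and also the colimit of the $\y U^I$. Evaluate both diagrams at an object $D\to B$ and put $M=\map_{/B}(D,U)$. The first colimit is the realization of the \v{C}ech nerve of $M\to *$, and the second is the infinite join power of $M$. Both are empty if $M$ is empty and contractible otherwise, which proves the claim.

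The first equivalence now follows from the Yoneda lemma. For the second, write the poset of all $I$ as the union over $k$ of the posets of non-empty $I\subseteq\{0,\dots,k\}$. The colimit in $\E$ of the $U^I$ over this finite poset is $J_k(p)$, by induction on $k$ and stability of colimits under pullback.
\end{proof}

So, to give a formal section it suffices to give sections $\sigma_k$ over $J_k(p)$ and homotopies $\sigma_{k+1}|_{J_k(p)}\simeq\sigma_k$. If it converges, then there is a section over $B$ whose restriction to each $J_k(p)$ is homotopic to $\sigma_k$.

\begin{lemma}\label{lemma:truncated}
Let $p\colon U\to B$ be a cover.
\begin{enumerate}
\item If $Z\to B$ is truncated, then $\Gamma(Z)\to\hG_p(Z)$ is an equivalence.
\item Let $Z'\to Z$ be a truncated map over $B$. If all formal sections of $Z$ converge, then so do all formal sections of $Z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
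The map $J_k(p)\to B$ is $(k-1)$-connected. So $\Gamma(Z)\to\map_{/B}(J_k(p),Z)$ is an equivalence for all large $k$, and (1) follows from Lemma \ref{lemma:joins}. For (2), the image in $Z$ of a formal section of $Z'$ converges to a section $s$. The given formal section then lifts to a formal section of the truncated map $s^*Z'\to B$, which converges by (1).
\end{proof}

We now construct our groupoids. Let $\Un$ be a universe and $\sigma\colon\R_p\to\y\Un$ a formal section of $B\times\Un$. Form the right fibration
$$\Q^\sigma=\R_p\times_{\y\Un}\y\Un_*.$$
It need not be representable. However, the \v{C}ech nerve of $\y U\times_{\R_p}\Q^\sigma\to\Q^\sigma$ is $\y U_\bullet\times_{\y\Un}\y\Un_*$, and this is level-wise representable. By \ref{subsec:segal}(\ref{item:rep}) it is represented by a groupoid object $V^\sigma_\bullet$ in $\E$. It comes with a map $V^\sigma_\bullet\to U_\bullet$ that is {\it Cartesian}, meaning that all its naturality squares are pullbacks.

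\begin{proposition}\label{prop:extend}
If $B$ is truncated and $V^\sigma_\bullet$ is the \v{C}ech nerve of some morphism, then $\sigma$ converges.
\end{proposition}

\begin{proof}
Let $V_\bullet=V^\sigma_\bullet$ be the \v{C}ech nerve of $q\colon V_0\to Q$. Replacing $Q$ with the image of $q$, we can assume that $q$ is a cover. Lemma \ref{lemma:truncated}(1), applied to $q$ and $Q\times B\to Q$, gives
$$\map(Q,B)\simeq\lim_{[l]\in\Delta}\map(V_l,B).$$
Hence the cocone $V_\bullet\to U_\bullet\to B$ factors through a map $\pi\colon Q\to B$. In other words, $V_\bullet\to U_\bullet$ extends to a map of augmented simplicial objects.

Consider the induced map $V_0\to U\times_BQ$ over $Q$. Its pullback along $q$ is the map
$$V_1\simeq V_0\times_QV_0\longrightarrow U\times_BV_0\simeq U_1\times_{U_0}V_0,$$
which is an equivalence because $V_\bullet\to U_\bullet$ is Cartesian. As $q$ is a cover, $V_0\simeq U\times_BQ$. Therefore $V_\bullet\simeq U_\bullet\times_BQ$ over $U_\bullet$.

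By \ref{subsec:basic}(\ref{item:local}) the map $\pi$ is $\Un$-small, and so it is classified by a map $\chi\colon B\to\Un$. The map
$$\lim_{[l]\in\Delta}\map(U_l,\Un)\longrightarrow\lim_{[l]\in\Delta}(\E_{/U_l})^\simeq$$
is a limit of monomorphisms and hence a monomorphism. Its target is the space of Cartesian maps into $U_\bullet$. We have just shown that $\sigma$ and the restriction of $\chi$ have equivalent images, so they are homotopic.
\end{proof}

To pass from universes to cohomology we use the following form of the description of $K(A,m+1)$ by banded gerbes.

\begin{lemma}\label{lemma:gerbe}
Internally, for every abelian group $A$ in $\Un$ and $m:\N$, the map $K(A,m+1)\to\Un$ that sends $y$ to $(0=y)$ is $0$-truncated.
\end{lemma}

\begin{proof}
The domain is connected, so it suffices to show that the induced map on loop spaces $K(A,m)\to\mathrm{Aut}(K(A,m))$ is an embedding. This map sends a point to the translation by that point, so it is a section of evaluation at $0$. The fibers of the evaluation map are sets by \ref{subsec:em}(\ref{item:emset}), and a section of a $0$-truncated map is an embedding.
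\end{proof}

\begin{lemma}\label{lemma:colimit}
If the \v{C}ech nerve of a cover $p\colon U\to B$ has a colimit, then that colimit is $B$. In that case all formal sections along all pullbacks of $p$ converge.
\end{lemma}

\begin{proof}
Let $Q$ be the colimit. Then $U\times_BQ$ is the colimit of the \v{C}ech nerve of $U\times_BU\to U$. This map has a section, so that colimit is $U$. Thus $Q\to B$ becomes an equivalence after pullback along a cover, and so it is an equivalence. The second claim follows from Lemma \ref{lemma:joins} and stability of colimits under pullback.
\end{proof}

For a map $c\colon B\to\PP$ let $p_c$ be the pullback of the cover $1\to\PP$ along $c$. It is the circle bundle with Euler class $c$.

\begin{corollary}\label{cor:convergence}
If $\E$ satisfies {\rm (G4)} or {\rm (G5)}, then it has the following property.
\begin{enumerate}
\item[(C)] Let $B$ be truncated, $c\colon B\to\PP$ and $m\colon B\to\N$ two maps, and $(A_b)_{b:B}$ a family of abelian groups. Then every formal section of the family $K(A_b,m(b)+1)$ along $p_c$ converges.
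\end{enumerate}
\end{corollary}

\begin{proof}
For (G5) this is Lemma \ref{lemma:colimit}. Assume (G4) and choose a universe $\Un$ containing $\N$ and the family. By Proposition \ref{prop:extend} all formal sections of $B\times\Un$ converge. By Lemma \ref{lemma:gerbe} our family has a $0$-truncated map to $B\times\Un$ over $B$. Now apply Lemma \ref{lemma:truncated}(2).
\end{proof}

Notice that the family in (C) is usually not truncated, as $m$ can be unbounded.

\section{Powers of the Euler Class}\label{sec:euler}
In this section we construct the cohomology classes to which we will apply (C). The whole section is internal, and all inductions are over $\N$.

For $a:\PP$ and $x:K(A,m)$ put $a^0x=x$ and $a^{n+1}x=a(a^nx)$. Define
$$J_0(a)=(a=0),\qquad J_{n+1}(a)=(a=0)*J_n(a).$$
For $k\leq n$ let $i_{k,n}\colon J_k(a)\to J_n(a)$ be the iterated inclusion of the second join factor. By induction, $i_{k+1,n}\circ i_{k,k+1}=i_{k,n}$ for $k<n$. For a numeral $k$ and a map $c\colon B\to\PP$ we have $J_k(p_c)=\sum_{b:B}J_k(c(b))$, compatibly with the inclusions.

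\begin{lemma}\label{lemma:null}
For all $n$, $a$ and $x$ there is a map $e_n(a,x,-)\colon J_n(a)\to(a^{n+1}x=0)$.
\end{lemma}

\begin{proof}
For every $y$ we have a map $(a=0)*(y=0)\to(ay=0)$. On the two factors it is obtained by path induction from $0y=0$ and $a0=0$. On their product the two definitions agree, by path induction and \ref{subsec:em}(\ref{item:bipointed}). Now put $e_0(a,x,u)=\lambda(u,x)$, and let $e_{n+1}$ be the composite
\[(a=0)*J_n(a)\longrightarrow(a=0)*(a^{n+1}x=0)\longrightarrow(a^{n+2}x=0).\qedhere\]
\end{proof}

Next we need two consequences of the Thom isomorphism. The proof follows \cite[Chapter 6]{Bru}.

\begin{lemma}\label{lemma:thom}
Let $A$ be an abelian group and $m:\N$.
\begin{enumerate}
\item Let $a:\PP$ and $x:K(A,m)$. Given $h:ax=0$ and identifications $h=\lambda(u,x)$ for all $u:a=0$, we have $x=0$.
\item For every $n$ there is a map $\rho_n\colon(\PP\to K(A,m+2n))\to K(A,m)$ with $\rho_n(a\mapsto a^nx)=x$ for all $x$.
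\end{enumerate}
\end{lemma}

\begin{proof}
We claim that for every $a:\PP$ the map
$$\theta_a\colon K(A,m)\longrightarrow\sum_{y:K(A,m+2)}\big((a=0)\to(y=0)\big),\qquad x\longmapsto(ax,\lambda(-,x))$$
is an equivalence. This is a proposition and $\PP$ is connected, so we can assume that $a$ is $0$. Sending $(y,g)$ to $u\mapsto g(\mathrm{refl})^{-1}\cdot g(u)$ identifies the target with $\Sph^1\to_*\Omega K(A,m+2)$, and hence with $\Sph^2\to_*K(A,m+2)$. Under this identification $\theta_0(x)$ is the restriction of the pointed map $a\mapsto ax$ along $\iota$. So the claim is \ref{subsec:em}(\ref{item:susp}).

(1) The hypothesis says $\theta_a(x)=(ax,u\mapsto h)$. Every pair of this form equals $(0,u\mapsto\mathrm{refl})$, by path induction on $h$. By \ref{subsec:em}(\ref{item:bipointed}) the same hypothesis holds for $0$ in place of $x$. Hence $\theta_a(x)=\theta_a(0)$, and so $x=0$.

(2) Take the product of the $\theta_a$ over $a:\PP$. As $\sum_a(a=0)$ is contractible, we find that $f\mapsto(a\mapsto af(a))$ is an equivalence
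$$(\PP\to K(A,m))\simeq(\PP\to_*K(A,m+2)).$$
The forgetful map from pointed to unpointed maps has a retraction, because $(g,y)\mapsto g+y$ is an equivalence $(\PP\to_*K(A,m+2))\times K(A,m+2)\simeq(\PP\to K(A,m+2))$. So $f\mapsto(a\mapsto af(a))$ has a retraction on unpointed maps, in every degree. Let $\rho_n$ be the composite of $n$ such retractions followed by evaluation at $0$.
\end{proof}

Finally, we need a class whose $(n+1)$-st power vanishes and whose $n$-th power does not. Complex projective spaces are of no use here, because (C) requires a bound on the truncation level that is independent of $n$. Instead let
$$T=\sum_{a:\PP}(a\smile a=0).$$
This is a $3$-type, and so is each power $T^n$. Let $c_n\colon T^n\to\PP$ be the sum of the coordinates: $c_0=0$ and $c_{n+1}(a,b)=a+c_n(b)$, where we do not distinguish an element of $T$ from its image in $\PP$.

\begin{lemma}\label{lemma:height}
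Let $A$ be an abelian group, $x:A$ and $n:\N$.
\begin{enumerate}
\item For every $b:T^n$ we have an identification $h_n(b,x):c_n(b)^{n+1}x=0$.
\item If $\prod_{b:T^n}(c_n(b)^nx=0)$, then $n!\,x=0$ in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a:T$ we have $a(ay)=0$ for all $y$. Using \ref{subsec:em}(\ref{item:laws}) and induction on $j$, we get for all $c:\PP$
\begin{equation}\label{eq:binomial}
(a+c)^{j+1}x=c^{j+1}x+a\big(c^j((j+1)x)\big).
\end{equation}
We prove both statements by induction on $n$, for all $x$ at once. Both are clear for $n=0$.

For (1), take $c=c_n(b)$ and $j=n+1$ in \eqref{eq:binomial}. Both terms on the right vanish by the induction hypothesis.

For (2), assume the hypothesis for $n+1$ and put $y(b)=c_n(b)^n((n+1)x)$. By (1) and \eqref{eq:binomial} with $j=n$, we have $a\,y(b)=0$ for all $a:T$ and $b:T^n$. Our goal is a proposition and $H^4(\Sph^2;\Z)=0$, so we can choose a lift of $\iota$ to $T$. We obtain a nullhomotopy of $s\mapsto\iota(s)y(b)$ on $\Sph^2$, as a function of $b$. Composing it with the loop at $0$ that corrects its value at the base point makes it a pointed nullhomotopy. By \ref{subsec:em}(\ref{item:susp}) we get $\prod_b(y(b)=0)$. The induction hypothesis now gives $n!\,(n+1)x=0$.
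\end{proof}

\section{Groupoid Objects and Standard Natural Numbers}\label{sec:main}
In this section we prove the main theorem. We start with the necessity of standardness and then move on to its sufficiency.

\subsection{From Groupoids to Numerals}
We first show that the numerals exhaust $\N$.

\begin{proposition}\label{prop:omega}
Assume {\rm (C)}. If a subobject $P\subseteq\N$ contains every numeral, then $P=\N$.
\end{proposition}

\begin{proof}
For $n:\N$ define the abelian group
$$A_n=\Z/\{z\mid z=0\vee P(n)\},$$
and let $x_n:A_n$ be the class of $1$. If $P(n)$ holds, then $A_n=0$. Conversely, if $n!\,x_n=0$, then $P(n)$ holds. Let $B=\sum_{n:\N}T^n$, which is $3$-truncated, and let $c\colon B\to\PP$ be given by the $c_n$. Consider the family
$$Z(n,b)=\Omega K(A_n,2n+2)\simeq K(A_n,2n+1).$$

Fix $k\in\omega$. We define a section $\sigma_k$ of $Z$ over $J_k(p_c)=\sum_{n,b}J_k(c_n(b))$, using the decomposition of $\N$ in \ref{subsec:basic}(\ref{item:nno}). Over $n<k$ the family $Z$ is contractible, as $P$ contains the numerals, and so there is a unique choice. Over $n\geq k$ we use Lemmas \ref{lemma:null} and \ref{lemma:height} and put
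$$\sigma_k(n,b,j)=h_n(b,x_n)^{-1}\cdot e_n\big(c_n(b),x_n,i_{k,n}(j)\big).$$
The restriction of $\sigma_{k+1}$ is homotopic to $\sigma_k$: over $n\leq k$ by contractibility, and over $n\geq k+1$ because $i_{k+1,n}\circ i_{k,k+1}=i_{k,n}$. So we have a formal section. By (C) there is a section $\gamma$ of $Z$ over $B$ that restricts to $\sigma_0$. This means that, for all $n:\N$, $b:T^n$ and $u:c_n(b)=0$,
\begin{equation}\label{eq:gamma}
h_n(b,x_n)\cdot\gamma(n,b)=e_n\big(c_n(b),x_n,i_{0,n}(u)\big).
\end{equation}

We now argue internally, fixing $n:\N$ and proving the proposition $P(n)$. The functions $(a,u)\mapsto e_n(a,x_n,i_{0,n}(u))$ and $(a,u)\mapsto\lambda(u,a^nx_n)$ are both elements of
$$\prod_{a:\PP}\ \prod_{u:a=0}(a^{n+1}x_n=0).$$
This type is equivalent to an identity type of $K(A_n,2n+2)$, and so it is connected. As we are proving a proposition, we can assume that the two functions are equal. Then \eqref{eq:gamma} is the hypothesis of Lemma \ref{lemma:thom}(1) for the point $c_n(b):\PP$ and the element $c_n(b)^nx_n$. Hence $\prod_b(c_n(b)^nx_n=0)$. By Lemma \ref{lemma:height}(2) we have $n!\,x_n=0$, and so $P(n)$ holds.
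\end{proof}

Next we show that external sequences become internal.

\begin{proposition}\label{prop:sequence}
Assume {\rm (C)}. Let $A$ be an abelian group in $\E_0$, $m\in\omega$, and $(\alpha_k)_{k\in\omega}$ a sequence of points $1\to K(A,m)$. Then there is a map $f\colon\N\to K(A,m)$ with $f(k)\simeq\alpha_k$ for every numeral $k$.
\end{proposition}

\begin{proof}
Let $B=\N\times\PP$, let $c$ be the projection to $\PP$, and put $Z(n,a)=K(A,m+2n+2)$. For $k\in\omega$ let $\alpha^{(k)}\colon\N\to K(A,m)$ be the map with values $\alpha_0,\dots,\alpha_{k-1}$ on the first $k$ numerals and value $0$ over $n\geq k$. Define a section of $Z$ by
$$\varphi_k(n,a)=a^{n+1}\alpha^{(k)}(n),$$
and let $\sigma_k$ be its restriction to $J_k(p_c)$. The sections $\varphi_k$ and $\varphi_{k+1}$ agree away from the summand $n=k$. On that summand both become null over $J_k(p_c)$, by Lemma \ref{lemma:null}. So the $\sigma_k$ define a formal section. By (C) it converges to a section $\varphi$. Using Lemma \ref{lemma:thom}(2), put
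$$f(n)=\rho_{n+1}(\varphi(n,-)).$$

Let $l$ be a numeral and $k=m+2l+3$. The maps $\varphi(l,-)$ and $\varphi_k(l,-)$ agree on $\sum_aJ_k(a)$. The map $\sum_aJ_k(a)\to\PP$ is $(m+2l+2)$-connected and their target is $(m+2l+2)$-truncated, so they agree on $\PP$. Since $l<k$, we get $f(l)\simeq\rho_{l+1}(a\mapsto a^{l+1}\alpha_l)\simeq\alpha_l$.
\end{proof}

\begin{corollary}\label{cor:standard}
If $\E$ satisfies {\rm (G4)} or {\rm (G5)}, then $\N$ is standard on sets.
\end{corollary}

\begin{proof}
By Corollary \ref{cor:convergence} we have (C). Let $X$ be a set. We have to show that $\Hom(\N,X)\to\Hom(1,X)^\omega$ is bijective. For injectivity, apply Proposition \ref{prop:omega} to the equalizer of two maps. For surjectivity, embed $X$ in $\Z[X]$ by \ref{subsec:basic}(\ref{item:free}). Proposition \ref{prop:sequence} with $m=0$ extends a sequence of points of $X$ to a map $f\colon\N\to\Z[X]$. The subobject $f^{-1}(X)$ contains all numerals, so $f$ factors through $X$ by Proposition \ref{prop:omega}.
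\end{proof}

The formal sections of Proposition \ref{prop:sequence} also obstruct functor categories.

\begin{proposition}\label{prop:closed}
If $\E$ satisfies {\rm (G6)}, then $\N$ is standard on sets.
\end{proposition}

\begin{proof}
Let $U_\bullet$ be the \v{C}ech nerve of $1\to\PP$, so that $U_l\simeq(\Sph^1)^l$, and write $J_k=J_k(1\to\PP)$. Let $C$ be obtained by freely adding degeneracies to the underlying semi-simplicial object of $U_\bullet$. Then
$$C_l=\coprod_{[l]\twoheadrightarrow[j]}U_j\simeq(1\amalg\Sph^1)^l,$$
where the equivalence is the Segal map. So $C$ is a Segal object, namely the circle with a new unit adjoined. A composite with a factor in the summand $\Sph^1$ lies in that summand. Hence the only equivalence is the new unit, and $C$ is complete.

Regard objects $X$ and $Y$ of $\E$ as constant complete Segal objects, and put $L=(Y^C)_0$. Semi-simplicial and simplicial colimits agree \cite[Lemma 6.5.3.7]{HTT}, so Lemma \ref{lemma:joins} gives, naturally in $X$,
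$$\map(X,L)\simeq\map(X\times C,Y)\simeq\lim_{[l]\in\Delta}\map(U_l,Y^X)\simeq\lim_{k\in\omega}\map(X,Y^{J_k}).$$
Thus $L$ is the limit of the tower $Y^{J_k}$.

Now let $A$ be an abelian group in $\E_0$ and take $Y=\prod_{n:\N}K(A,2n+2)$. Carry out the construction of $\sigma_k$ in Proposition \ref{prop:sequence} with $m=0$ and with $\alpha_0,\dots,\alpha_{k-1}$ as variables. That construction did not use (C), and it gives a map of towers $A^k\to Y^{J_k}$. In the limit we get a map of right fibrations $s\colon\prod_\omega\y A\to\y L$. For $l\in\omega$ let $r_l$ be the composite
$$L\longrightarrow Y^{J_{2l+3}}\longrightarrow K(A,2l+2)^{J_{2l+3}}\simeq K(A,2l+2)^{\PP}\xrightarrow{\ \rho_{l+1}\ }A.$$
As in that proof, $r_l\circ s$ is the $l$-th projection. Each $r_l$ factors through the $0$-truncation of $L$. So $\prod_\omega\y A$ is a retract of the right fibration represented by a set. Idempotents split in $\E_0$, and so the product $\prod_\omega A$ exists in $\E_0$.

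The subobject classifier is injective in $\E_0$, so it is a retract of $\Z[\Omega]$. Hence $\prod_\omega\Omega$ exists. By Par\'e's theorem \cite{Par} the functor $\Omega^{(-)}\colon\E_0^{op}\to\E_0$ is monadic, and so it creates limits. Therefore $\coprod_\omega1$ exists in $\E_0$. This coproduct is a natural number object whose numerals are the coprojections, so it is $\N$.
\end{proof}

\subsection{From Numerals to Completions}
We now turn to the converse. The next lemma is the usual derivation of effectivity from descent \cite[Subsection 6.1.3]{HTT}.

\begin{lemma}\label{lemma:effective}
A groupoid object $G$ that has a colimit $Q$ is effective, and $G_0\to Q$ is a cover.
\end{lemma}

\begin{proof}
Since $G$ is a groupoid, the last face maps form a Cartesian map $G_{\bullet+1}\to G_\bullet$. Its components are pullbacks of a single map $G_1\to G_0$, so it is classified by a cocone $G_\bullet\to\Un$ for some universe. This cocone factors through $Q$. Hence there is a map $Q'\to Q$ with $G_{\bullet+1}\simeq G_\bullet\times_QQ'$. Colimits are stable under pullback, so $Q'$ is the colimit of the split simplicial object $G_{\bullet+1}$, which is $G_0$. Level $0$ now gives $G_1\simeq G_0\times_QG_0$, and so $G$ is the \v{C}ech nerve of $G_0\to Q$. Finally, the colimit cocone factors through the image of $G_0\to Q$, so this image is all of $Q$.
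\end{proof}

\begin{proposition}\label{prop:completion}
We have {\rm (G1)} $\Leftrightarrow$ {\rm (G2)} and {\rm (G1)} $\Rightarrow$ {\rm (G3)} $\Rightarrow$ {\rm (G4)}.
\end{proposition}

\begin{proof}
(G1) $\Rightarrow$ (G2), (G3). The sieves that contain a cover form a Grothendieck topology on $\E$. Let $\X$ be its $\infty$-topos of sheaves, formed in a larger set-theoretic universe. By Lemma \ref{lemma:colimit}, representable presheaves satisfy descent for the sieves $\R_p$. They are then sheaves, because for every larger sieve $\R$ the inclusion $\R_p\to\R$ is a colimit of pullbacks of $\R_p\to\y B$ to representables. The embedding $\y\colon\E\to\X$ preserves finite limits and takes covers to effective epimorphisms. By Lemma \ref{lemma:effective} it therefore preserves colimits of groupoid objects.

Let $W$ be a Segal object in $\E$, and let $\y W\to\widehat W$ be its completion in $\X$, as in \ref{subsec:segal}(\ref{item:lurie}). Then $\widehat W_0\simeq\y Q$, where $Q$ is the colimit of $W^\simeq$. By full faithfulness, $\y W_1\to\widehat W_1$ is a pullback of $\y(W_0\times W_0)\to\y(Q\times Q)$. So it is an effective epimorphism, and levels $0$ and $1$ of its \v{C}ech nerve are represented by
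$$W_1\qquad\text{and}\qquad W_1\times_{Q\times Q}(W_0\times W_0).$$
By \ref{subsec:segal}(\ref{item:rep}) this \v{C}ech nerve is represented by a groupoid object in $\E$, whose colimit represents $\widehat W_1$. Applying \ref{subsec:segal}(\ref{item:rep}) again, $\widehat W$ is represented by a complete Segal object in $\E$. The map to it from $W$ is fully faithful and has the required universal property, as both hold in $\X$.

(G2) $\Rightarrow$ (G1). Let $G$ be a groupoid object with reflection $G\to W$. By \ref{subsec:segal}(\ref{item:core}) this map factors through the constant subobject $W_0\subseteq W$. The universal property gives this inclusion a section, so $W$ is constant. Testing against constant objects shows that $W_0$ is the colimit of $G$. Now apply Lemma \ref{lemma:effective}.

(G3) $\Rightarrow$ (G4). A fully faithful functor from a groupoid object $G$ to a complete Segal object $W$ factors through the subobject $W_0\subseteq W$, and the factorization is still fully faithful. Thus $G_1\simeq G_0\times_{W_0}G_0$, and $G$ is the \v{C}ech nerve of $G_0\to W_0$.
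\end{proof}

\begin{proposition}\label{prop:sufficient}
If $\N$ is standard, then $\E$ satisfies {\rm (G1)} and {\rm (G6)}.
\end{proposition}

\begin{proof}
Let $\Un$ be a universe for which $\N$ is small. A sequence of $\Un$-small objects $X_k$ is classified by a map $\N\to\Un$, so there is a $\Un$-small map $X\to\N$ with fibers $X_k$. Colimits are stable under pullback, so $X$ is the coproduct of the $X_k$, and the dependent product of $X$ along $\N\to1$ is their product. Hence countable diagrams of $\Un$-small objects have limits and colimits in $\E$ \cite[Subsection 4.4.2]{HTT}.

All levels of a Segal object are $\Un$-small as soon as levels $0$ and $1$ are. So every groupoid object has a colimit, and (G1) follows from Lemma \ref{lemma:effective}.

Let $V$ and $W$ be complete Segal objects. The localization of simplicial spaces at complete Segal spaces preserves finite products \cite[Theorem 7.2]{Rezk}. So the exponential $(\y W)^{\y V}$ of simplicial presheaves is a complete Segal object. Its $l$-th level is the end
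$$\int_{[j]\in\Delta}\ \prod_{[j]\to[l]}\y\big(W_j^{V_j}\big).$$
For a suitable $\Un$ this is a countable limit of $\Un$-small objects, so it is representable. By \ref{subsec:segal}(\ref{item:rep}) the exponential is represented by a complete Segal object, which proves (G6).
\end{proof}

It remains to compare the two notions of standardness.

\begin{definition}\label{def:enough}
$\E$ has {\it enough sets} if for every object $Y$ there is a set $X$ and a map $X\to Y$ through which every point $1\to Y$ factors.
\end{definition}

This holds if every object is covered by a set and every cover of $1$ has a section. It also holds in every filter quotient of a Grothendieck $\infty$-topos: take for $X$ the coproduct of one copy of $U$ for each $U\in\Phi$ and each homotopy class of maps $U\to Y$.

\begin{lemma}\label{lemma:enough}
If $\E$ has enough sets and $\N$ is standard on sets, then $\N$ is standard.
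\end{lemma}

\begin{proof}
For a map $Y\to\N$ with fibers $Y_k$ over the numerals, consider the restriction map
$$r_Y\colon\Gamma(Y)\longrightarrow\prod_{k\in\omega}\map(1,Y_k).$$
Choose $X\to Y$ as in Definition \ref{def:enough}. Given points of the $Y_k$, lift them to $X$ and extend the lifts to a map $\N\to X$. The composite $\N\to X\to Y\to\N$ fixes all numerals, so it is the identity. Hence $r_Y$ is surjective on components, for every $Y$.

The map that $r_Y$ induces on paths between two sections $s,t$ is $r_{Y'}$ for the family $Y'(n)=(s(n)=t(n))$. By induction, $r_Y$ is surjective on the components of all iterated path spaces, and so it is an equivalence. For constant families this is the universal property of the coproduct.
\end{proof}

\begin{theorem}\label{the:main}
Let $\E$ be an elementary $\infty$-topos, and consider the conditions {\rm (G1)--(G6)} of Subsection \ref{subsec:conditions}.
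\begin{enumerate}
\item If $\N$ is standard, then all of them hold.
\item If any one of them holds, then $\N$ is standard on sets.
\item If $\E$ has enough sets, then each of them is equivalent to $\N$ being standard, and to $\N$ being standard on sets.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Combine Propositions \ref{prop:sufficient} and \ref{prop:completion}, and notice that (G5) is a special case of (G1).

(2) By Proposition \ref{prop:completion}, each of (G1)--(G3) implies (G4). Now apply Corollary \ref{cor:standard} and Proposition \ref{prop:closed}.

(3) This follows from (1), (2) and Lemma \ref{lemma:enough}.
\end{proof}

\section{Two Applications: Counterexamples and Sharpness}
In this last section we apply the theorem to familiar elementary $\infty$-toposes, and then show that its third part needs a hypothesis.

\subsection{Failure of Giraud's Axiom}
We call $\E$ {\it non-trivial} if its terminal object is not initial.

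\begin{corollary}\label{cor:countable}
Let $\E$ be non-trivial and satisfy one of {\rm (G1)--(G6)}. Then there are at least $2^{\aleph_0}$ homotopy classes of maps $\N\to1\amalg1$. Moreover, a sentence of first-order arithmetic holds in $\E$ if and only if it is true.
\end{corollary}

\begin{proof}
By Theorem \ref{the:main}, $\N$ is standard on sets. The first claim follows because $1\amalg1$ has two distinct points. For the second, induction on sentences shows that true sentences have truth value $\top$ and false ones have truth value $\bot$. The quantifier steps hold because a subobject of $\N$ that contains all numerals is $\N$.
\end{proof}

In particular, every non-trivial elementary $\infty$-topos with countable homotopy category contains a groupoid object that is not the \v{C}ech nerve of any morphism. This applies to every elementary $\infty$-topos presented by the syntax of a consistent countable type theory.

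\begin{corollary}\label{cor:filter}
Let $\X$ be a Grothendieck $\infty$-topos and $\Phi$ a filter of subterminal objects. Then each of {\rm (G1)--(G6)} holds in $\X_\Phi$ if and only if $\Phi$ is closed under countable meets.
\end{corollary}

\begin{proof}
If $\Phi$ is closed under countable meets, then colimits indexed by $\Phi$ commute with countable products of spaces. So $\N$ remains standard in $\X_\Phi$, and Theorem \ref{the:main}(1) applies.

Conversely, assume one of the conditions, and let $U_k\in\Phi$ for $k\in\omega$. In $\X_\Phi$ the subobject $\coprod_kU_k\subseteq\N$ contains every numeral, so it is all of $\N$ by Theorem \ref{the:main}(2). This already holds over some $U\in\Phi$, which means $U\leq U_k$ for all $k$.
\end{proof}

For a concrete counterexample, take $\X=\Sp^\omega$ and let $\Phi$ be a non-principal ultrafilter on $\omega$. The sequence $(0,1,2,\dots)$ is a point $\nu\colon1\to\N$ of this ultrapower that is disjoint from every numeral. Let $P$ be the complement of $\nu$. The formal section in Proposition \ref{prop:omega} then does not converge, and the groupoid $V^\sigma_\bullet$ obtained from it through Lemma \ref{lemma:gerbe} is not a \v{C}ech nerve. This failure cannot be repaired.

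\begin{corollary}\label{cor:norepair}
Assume $\E$ has a point $\nu\colon1\to\N$ that is disjoint from every numeral. Let $F\colon\E\to\E'$ be a functor to an elementary $\infty$-topos that preserves finite limits and finite colimits. If $\E'$ satisfies one of {\rm (G1)--(G6)}, then $\E'$ is trivial.
\end{corollary}

\begin{proof}
By \ref{subsec:basic}(\ref{item:nno}), $F$ preserves the natural number object, and $F\nu$ is again disjoint from every numeral. So $\{n\mid n\neq F\nu\}$ contains all numerals. By Theorem \ref{the:main}(2) it is all of $\N$, and hence $F\nu\neq F\nu$ holds in $\E'$.
\end{proof}

\subsection{The Two Notions of Standardness}
Let $H$ be a non-trivial group. Put $\E^{(k)}=\mathrm{Fun}((BH)^k,\Sp)\simeq\Sp_{/(BH)^k}$, and let $\E_H$ be the colimit of the $\E^{(k)}$ along pullback by the projections $(BH)^{k+1}\to(BH)^k$. By \ref{subsec:examples}(\ref{item:colim}) it is an elementary $\infty$-topos. Recall that there are non-trivial acyclic groups, such as Higman's group \cite{DV}.

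\begin{proposition}\label{prop:sharp}
In $\E_H$ the natural number object is standard on sets, but it is not standard. If $H$ is acyclic, then {\rm (G1)--(G5)} hold in $\E_H$. If $H=\Z/2$, then they all fail.
\end{proposition}

\begin{proof}
A set in $\E_H$ is an $H^k$-set for some $k$, and at every later stage its points are its $H^k$-fixed points. So $\N$ is standard on sets. On the other hand, the coordinate projections $\mathrm{pr}_1,\mathrm{pr}_2,\dots$ form a sequence of points of the constant object $BH$. A map $\N\to BH$ is defined at some stage $k$, so all its values are trivial on the $(k+1)$-st factor $H$, whereas $\mathrm{pr}_{k+1}$ is not. Hence this sequence does not extend to $\N$, and $\N$ is not standard.

If $H=\Z/2$, then $BH=K(\Z/2,1)$, and so (C) fails by Proposition \ref{prop:sequence}. Then (G1)--(G5) fail by Corollary \ref{cor:convergence} and Proposition \ref{prop:completion}.

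Now let $H$ be acyclic. The projections $(BH)^{k+1}\to(BH)^k$ are acyclic maps, and therefore epimorphisms of spaces \cite{Rap}. For every $\infty$-category $I$ we have
$$\mathrm{Fun}(I,\E^{(k)})^\simeq\simeq\map\big((BH)^k,\mathrm{Fun}(I,\Sp)^\simeq\big).$$
So the functors $\E^{(k)}\to\E^{(k+1)}$, and hence the functors $\E^{(k)}\to\E_H$, are monomorphisms of $\infty$-categories. This means that a diagram in $\E_H$ factors through $\E^{(k)}$, uniquely, as soon as each of its objects and morphisms does.

Let $G$ be a groupoid object in $\E_H$. Choose $k$ such that its restriction to $\Delta_{\leq2}^{op}$ lies in $\E^{(k)}$. The inclusion of $\E^{(k)}$ preserves finite limits. So by the Segal condition every $G_l$ lies in $\E^{(k)}$, together with its projections to the vertices and to the edges $(i,i+1)$. For the same reason, a simplicial operator $G_l\to G_{l'}$ lies in $\E^{(k)}$ as soon as all edge maps $G_l\to G_1$ do. A degenerate edge is a vertex followed by $s_0$. An edge $(i,j)$ with $j>i+1$ is $d_1$ applied to the map into $G_2$ with components $(i,i+1)$ and $(i+1,j)$. By induction on $j-i$, all of $G$ lies in $\E^{(k)}$.

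Let $Q$ be the colimit of $G$ in $\E^{(k)}$. It remains the colimit at every later stage. A cocone $G\to Y$ in $\E_H$ lies in any stage that contains $G$ and the single map $G_0\to Y$. So the space of such cocones is the union over $k'$ of the spaces $\map_{\E^{(k')}}(Q,Y)$, which is $\map_{\E_H}(Q,Y)$. Thus $Q$ is the colimit of $G$ in $\E_H$. By Lemma \ref{lemma:effective} we get (G1), and hence (G2)--(G5).
\end{proof}

So the conclusion of Theorem \ref{the:main}(2) cannot be improved from sets to $1$-truncated objects, and the hypothesis of Theorem \ref{the:main}(1) cannot be weakened to standardness on sets.

\end{document}
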